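# Competitive Experimentation Has No Index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-sum bandit game of Brânzei and Peres, in which two players see each other's choices but not each other's rewards. Brânzei and Peres conjectured that a single threshold on the safe reward separates the games in which players experiment from those in which they do not. We disprove this conjecture. When players are patient, improving the safe arm can turn experimentation on and off any prescribed number of times, in every equilibrium. The proof rests on a sequence of pauses during which the first player to experiment is overtaken by his opponent. We also show that patient players may have no pure optimal strategy.

## 1 Introduction

A firm that tries out a new technology pays for what it learns. Its rival does not see the results, but does see whether the firm perseveres, and can imitate it. When each firm cares only about outperforming the other, it is unclear when experimenting is worthwhile.

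For a single agent, the answer is classical. The risky arm has a Gittins index, and the agent tries it when the safe reward is below the index, but not when it is above (Gittins and Jones, 1974). Brânzei and Peres (2021) study the corresponding question for two competing players, with public choices and private rewards. They define a threshold $\widetilde p$ below which both players always experiment, and a threshold $p^*$ above which no one ever does. They bound both, and conjecture that $\widetilde p=p^*$. The conjecture amounts to the existence of a competitive index.

We show that it is false. There are priors under which no one experiments at some safe reward, while both players experiment immediately at a *higher* one. This reversal can occur any number of times, and it persists under small changes in the prior.

The conjecture is natural. A better safe arm hurts the player who uses the risky arm more often, and one expects this to be the player who experiments first. Yet his lead can be reversed by later play. A player who keeps experimenting encourages his opponent, who attributes this persistence to unobserved successes. A player who stops reveals his failures, and resumes once the other's persistence has reassured him. We build priors under which the players take such pauses in turn, with lengths that we control. A one-round head start slightly affects who pauses first, and a long sequence of unequal pauses amplifies this effect until the first mover is far behind on average.

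Our second result concerns bluffing. When successes are conclusive and players are patient, an unsuccessful player gains from imitating a successful one whenever the opponent's strategy is pure. Optimal play therefore requires randomization.

Apart from Brânzei and Peres (2021), the closest work is Renault, Solan and Vieille (2025), on a non-zero-sum game with conclusive news. We adapt two of their arguments, as detailed in Section 6.

Section 2 presents the model, and Section 3 gives benchmarks. Section 4 introduces the strategies on which the construction is based. The main results appear in Section 5, with the longer proofs in Appendices A through C.

## 2 Model

There are two players and two arms. The safe arm $S$ pays $p\in(0,1)$.[^1] The risky arm $R$ pays 1 (a *success*) with probability $\theta$, and 0 (a *failure*) otherwise. The parameter $\theta$ is drawn once from a prior $\mu$ on $[0,1]$, with mean $\bar\theta$, which is not a point mass. Given $\theta$, all outcomes are independent.

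In each round $t\ge0$, the players simultaneously choose an arm. A player *experiments* when he chooses $R$. Choices are public, and outcomes are private. Each player maximizes the discounted sum of his own rewards minus those of his opponent, with discount factor $\beta\in(0,1)$. Throughout, $j$ denotes the opponent of player $i$.

Let $r^i_t\in\{0,1\}$ indicate whether $i$ experiments in round $t$. The *lead* of player 1 is $\sum_t\beta^t(r^1_t-r^2_t)$. If $D(\theta)$ denotes its expectation given $\theta$, the payoff of player 1 is
$$\int(\theta-p)D(\theta)\,d\mu(\theta).$$

Plainly, $|D|\le 1/(1-\beta)$. Moreover, $D$ is Lipschitz, with a constant that depends only on $\beta$. Indeed, the plays under $\theta$ and $\theta'$ can be coupled so that they differ by round $t$ with probability at most $2t|\theta-\theta'|$.

Pure strategies form a compact space on which payoffs are continuous. By the minimax theorem (Sion, 1958), the game and the variants considered below have a value and optimal mixed strategies. By symmetry, the value of the game is zero.

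Following Brânzei and Peres, $\widetilde p$ is the largest number such that, for all $p<\widetilde p$, both players experiment in round 0 of every Nash equilibrium. The threshold $p^*$ is the supremum of the $p$ for which someone experiments in some Nash equilibrium. With $g$ the Gittins index of the risky arm, they prove that
$$\bar\theta+\frac{\beta\operatorname{Var}(\mu)}4\le\widetilde p\le p^*\le\frac{\beta\bar\theta+g}{1+\beta}.$$

**Conjecture** (Brânzei and Peres, extended version, remark following Theorem 2). $\widetilde p=p^*$.

[^1]: In Brânzei and Peres (2021), the safe arm pays a Bernoulli reward with mean $p$. These rewards carry no information and can only serve as a private coin, so the two models are equivalent in mixed strategies.

## 3 First benchmarks

### 3.1 The value of moving first

Let $v(p)$ be the value for player 1 of the game in which the choices in round 0 are constrained to be $(R,S)$.

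**Lemma 1.** *If $v(p)>0$, both players experiment in round 0 of every equilibrium. If $v(p)<0$, no one ever experiments in any equilibrium. Moreover, $v(p)\ge\bar\theta-p$.*

**Proof.** The continuation games after $(R,R)$ and $(S,S)$ are symmetric, hence have value zero. If $v(p)>0$, a strategy that starts with $S$ with positive probability loses to an opponent who starts with $R$ and continues optimally. It is therefore not optimal.

Likewise, if $v(p)<0$, every optimal strategy starts with $S$. Its continuation after $(S,S)$ must again be optimal, so the second claim follows by induction.

Finally, player 1 can ignore his first outcome and use an optimal strategy of the original game from round 1 on. This guarantees $\bar\theta-p$. ∎

### 3.2 Two cases with a threshold

If outcomes were public, every continuation game would be symmetric. Players would then be myopic, and the threshold would be $\bar\theta$. With private outcomes, a threshold still exists when players are impatient.

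**Proposition 1.** *If $\beta<1/2$, then $\widetilde p=p^*$ for every prior.*

**Proof.** After $(R,S)$, the lead is at least $1-\beta/(1-\beta)>0$ on every play. Hence $v$ is strictly decreasing, and Lemma 1 applies. ∎

## 4 Tolerance rules and pauses

In this section, the choices in round 0 are $(R,S)$. We describe a family of strategy profiles without reference to a prior.

### 4.1 Tolerance rules

A *tolerance function* of *height* $H\ge2$ is a nondecreasing map $\Lambda:\{0,1,\dots\}\to\{0,1,\dots,\infty\}$ such that $\Lambda(0)=0<\Lambda(1)$, and $\Lambda(s)=\infty$ if and only if $s\ge H$. We write $F=\Lambda(H-1)$.

At the start of a round, let $n_i$, $s_i$ and $f_i$ be the numbers of experiments, successes and failures of player $i$. From round 1 on, the *$\Lambda$-rule* is:
$$\text{player } i \text{ experiments if and only if}\quad f_i+b_j<\Lambda(s_i+a_j).\tag{1}$$

The public quantities $a_j$ and $b_j$ are defined recursively. A sequence of outcomes of $j$'s experiments is *compatible* with the public history if, given this sequence, the rule prescribes all of $j$'s observed choices since round 1. Then $a_j$ is the least number of successes in a compatible sequence, and $b_j$ is the least number of failures.

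Thus, each player adds to his own results those that the opponent's behavior has certified. We call a public history *regular* if both players have a compatible sequence, and we set $A=a_1+a_2$.

In round 1, player 2 chooses $S$, and player 1 experiments if and only if he was successful. Consequently,
$$D(0)=1\quad\text{and}\quad D(1)=1+\beta.\tag{2}$$

**Lemma 2.** *The following hold along regular histories.*

1. *The success counts of $i$'s compatible sequences are the integers from $a_i$ to $n_i-b_i$. Neither $a_i$ nor $b_i$ ever decreases. The former can increase only when $i$ chooses $R$, and the latter only when he chooses $S$.*
2. *Once both players choose $S$ in the same round, they do so forever. We say that play has* stopped.
3. *Once $A\ge H$, both players experiment forever. We say that play has* settled.
4. *While $A<H$, one has $n_i-a_i\le F$ for both $i$. Hence $n_1+n_2<2F+H$, and play stops or settles by round $2F+H$.*

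**Proof.** Given the public history, (1) is a cut-off rule in $s_i$. The choice $R$ keeps an upper segment of the possible counts and adds one outcome, while $S$ keeps a lower segment. This gives 1.

After $(S,S)$, the right side of (1) is unchanged and the left side does not decrease, which gives 2. Claim 3 is immediate.

For 4, the bound holds in round 1, and $n_i-a_i$ changes only when $i$ experiments. Suppose he does, and $A<H$ afterwards. By (1), the least successful sequence that remains compatible had fewer than $F$ failures before this experiment. So $n_i-a_i\le F$ afterwards. Finally, $n_1+n_2$ increases in each round until play stops. ∎

A level $h\in\{2,\dots,H\}$ is a *break* if $\Lambda(h)>2\Lambda(h-1)$. The *truncation* $\Lambda^h$ equals $\Lambda$ below $h$, and $\infty$ from $h$ on. Under $\Lambda^h$, the left side of (1) is at most $2\Lambda(h-1)$ until play settles, by Lemma 2. Therefore,
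$$\text{at a break } h,\text{ the rules }\Lambda^h\text{ and }\Lambda\text{ agree while }A<h.\tag{3}$$

We denote by $D_h(\theta)$ the expected lead of player 1 under the $\Lambda^h$-rule. By Lemma 2, the choices differ only in a bounded number of rounds. Hence, as $\beta\to1$, $D_h(\theta)$ converges to the expected undiscounted lead $\Delta_h(\theta)$.

### 4.2 Tests, walls and ramps

Let $x_i=f_i+b_j$ be the number of failures that $i$ counts. Its largest compatible value is $\bar x_i=n_i-a_i+b_j$. A round is *calm* if $\bar x_1,\bar x_2\le\Lambda(A)$. In a calm round, player $i$ is *tested* if $\bar x_i=\Lambda(A)$.

**Lemma 3.** *In a calm round, $i$ chooses $S$ if and only if $x_i=\bar x_i=\Lambda(A)$, and this choice makes $s_i$ and $f_i$ public. If he experiments, $a_i$ rises by one when he is tested, and is unchanged otherwise.*

*If both players experiment, the next round is calm. In that case, $\bar x_i$ is unchanged if $i$ was tested, and rises by one otherwise.*

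**Proof.** The right side of (1) is $\Lambda(A+\bar x_i-x_i)\ge\Lambda(A)$. So (1) can fail only for the lowest compatible success count, and it fails for that count exactly when $i$ is tested. The other claims follow from the definitions. ∎

Suppose that both players are tested, and that only $i$ chooses $S$. By passing his test, $j$ certifies one more success. The next choice of $i$ then depends on the shape of $\Lambda$.

- On a *ramp*, where $\Lambda$ has slope one, this success brings $i$ back at once. His pause lasts one round.
- On a *wall*, where $\Lambda$ is constant, $i$ stays out. If $j$ experiments again, now knowing $i$'s results, then $i$ returns. His pause lasts two rounds.

After the pause, $j$ counts all of $i$'s failures, while $i$ does not count $j$'s recent ones. So $j$ is likely to be the next to pause. Alternating walls and ramps thus makes one player lose two rounds each time the other loses one.

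## 5 Main results

### 5.1 Statements

**Theorem 1.** *For every $K\ge2$ there is $\beta_K<1$ with the following property. For each $\beta\in(\beta_K,1)$, there are a finitely supported prior $\mu$ and safe rewards $p_1<\dots<p_K$ such that:*

- *at $p_l$ with $l$ odd, no one ever experiments in any equilibrium;*
- *at $p_l$ with $l$ even, both players experiment in round 0 of every equilibrium.*

*The same holds for all priors in a weak neighborhood of $\mu$. In particular, $\widetilde p\le p_1<p_2\le p^*$, and the conjecture is false.*

The set of safe rewards at which players experiment can thus have arbitrarily many connected components. Finite mixtures of Beta distributions are weakly dense, so the conclusion also holds for some priors with a smooth density.

In our construction, the prior depends on $\beta$, and the $p_l$ are very close to one another. We make no claim about a given parametric prior, such as the uniform one.

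**Theorem 2.** *Suppose that $p<\bar\theta$, that $\mu$ is concentrated on $\{0\}\cup(p,1]$, and that both $\{0\}$ and $(p,1)$ have positive probability. For all $\beta$ close enough to 1, no pure strategy is optimal.*

Theorem 2 covers exponential bandits, where $\theta$ is either 0 or some $\lambda\in(0,1)$.

Theorem 1 follows from two propositions. The first converts the sign of a lead into the sign of $v$. The second shows that leads can have either sign.

**Proposition 2.** *Let $h_1<\dots<h_K$ be breaks of a tolerance function. Fix $\beta,\theta_0\in(0,1)$ such that $D_{h_l}(\theta_0)\ne0$ for each $l$. There are a finitely supported prior and safe rewards $p_1<\dots<p_K$ such that $v(p_l)$ has the sign of $D_{h_l}(\theta_0)$ for each $l$.*

**Proposition 3.** *For every $K$, some tolerance function has breaks $h_1<\dots<h_K$ such that $(-1)^l\Delta_{h_l}(1/4)>0$ for each $l$.*

**Proof of Theorem 1.** Take the function given by Proposition 3. For $\beta$ close to 1, one has $(-1)^lD_{h_l}(1/4)>0$ for all $l$. Proposition 2 yields $(-1)^lv(p_l)>0$, and Lemma 1 applies.

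The functions $D$ are uniformly bounded and uniformly Lipschitz. Hence each $v(p_l)$ is weakly continuous in $\mu$, and these strict inequalities persist near $\mu$. ∎

### 5.2 Proof sketches

*Proposition 2.* The prior has a heavy atom at $\theta_0$, and $p$ is so close to $\theta_0$ that this atom barely affects incentives. The remaining mass lies near 0 and near 1, with weights of different orders of magnitude. These are chosen so that (1) says which of the two extremes matters more.

Bluffing does not pay under such a prior. Against the outcomes that a player deems most likely, a misleading choice misleads the opponent for at most one round, and it does so one round later.

We tune the prior so that the contributions of the extreme states to $v$ cancel. What remains has the sign of $(\theta_0-p)D_h(\theta_0)$, where the relevant truncation $h$ rises as $p$ increases to $\theta_0$.

*Proposition 3.* The first pause occurs near a large round $N$. The head start of player 1 biases the identity of the player who takes it by an amount of order $N^{-1/2}$. Except with exponentially small probability, the later pauses alternate. A block of order $N^{2/3}$ walls and ramps then shifts the expected lead by an amount of order $N^{1/6}$, in whichever direction we choose.

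*Theorem 2.* Under a pure optimal strategy, successful and unsuccessful players separate after a bounded number of experiments. An unsuccessful player can then feign success. His opponent follows him onto the risky arm, so he learns the state at almost no relative cost.

## 6 Related literature

Rothschild (1974) introduced bandits as a model of economic learning. Bolton and Harris (1999) and Keller, Rady and Cripps (2005) study strategic experimentation with public outcomes. Hörner and Skrzypacz (2017) survey the field. Outcomes are private in Rosenberg, Solan and Vieille (2007), where exit is irreversible, and in Heidhues, Rady and Strack (2015), where players can communicate. In these strategic models, each player maximizes his own reward.

The zero-sum game is due to Brânzei and Peres (2021). To our knowledge, the bounds recalled in Section 2 were the best available results on their conjecture. The observation that a competitor can defend himself by copying his opponent with a one-round delay also comes from their paper.

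Renault, Solan and Vieille (2025) show that hiding failures encourages the other player to experiment. They analyze cut-off strategies by separating the outcomes that a player's choices have disclosed from those still undisclosed. The quantities $a_i$ and $b_i$ extend this bookkeeping to inconclusive news. They also rule out pure equilibria, within a refinement and for some parameters, by letting an unsuccessful player feign success. The proof of Theorem 2 adapts that deviation to the zero-sum game.

Finally, the updating of $a_i$ and $b_i$ is a dialogue in the sense of Geanakoplos and Polemarchakis (1982), who later showed that suitable information structures generate essentially arbitrary dialogues (Geanakoplos and Polemarchakis, 2023). Our weights of different orders of magnitude resemble the lexicographic beliefs of Blume, Brandenburger and Dekel (1991). In our setting, however, signals must be Bernoulli, and the dialogue must be optimal for opponents who wish to mislead each other.

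## A Proof of Proposition 2

Truncating if necessary, we assume that $h_K=H$. Set $M=2F+H$.

For a finite signed measure $\nu$, let $V(\nu)$ be the value of the game that starts with $(R,S)$ and has payoff $\int D\,d\nu$. Then $v(p)=V((\theta-p)\mu)$. The map $V$ is positively homogeneous and continuous in total variation.

All asymptotic notation in this appendix refers to $\varepsilon\to0$, with $\Lambda$, $\beta$ and $\theta_0$ fixed.

### A.1 The weights

**Lemma 4.** *There are strictly increasing functions $\Phi,\Psi$ on $\{0,\dots,M\}$, vanishing at 0, such that for $(s,f)\ne(0,0)$,*
$$\Phi(f)<\Psi(s)\ \text{ if } f<\Lambda(s),\qquad \Phi(f)>\Psi(s)\ \text{ otherwise.}\tag{4}$$
*There are also finitely supported positive measures $\nu^+_\varepsilon$ and $\nu^-_\varepsilon$, whose supports converge to 1 and to 0 respectively, such that for all $s,f\le M$,*
$$\int\theta^s(1-\theta)^f d\nu_\varepsilon^+\sim\varepsilon^{\Phi(f)},\qquad\int\theta^s(1-\theta)^f d\nu_\varepsilon^-\sim\varepsilon^{\Psi(s)}.\tag{5}$$

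**Proof.** List the symbols $\Phi(1),\dots,\Phi(M),\Psi(1),\dots,\Psi(M)$ so that each family keeps its order, and $\Phi(f)$ precedes $\Psi(s)$ exactly when $f<\Lambda(s)$. This is possible since $\Lambda$ is nondecreasing. Give the $r$-th symbol the value $1-3^{-r}$. Then (4) holds. Each gap between consecutive values exceeds the sum of all later gaps, so $\Phi$ and $\Psi$ are strictly concave.

For each $k\le M$, choose an affine function $f\mapsto u_k+w_kf$, with $w_k>0$, that equals $\Phi$ at $k$ and exceeds it at all other points. Let $\nu^+_\varepsilon$ put mass $\varepsilon^{u_k}$ at $1-\varepsilon^{w_k}$, for each $k$. The first integral in (5) is then asymptotic to $\sum_k\varepsilon^{u_k+w_kf}\sim\varepsilon^{\Phi(f)}$. The construction of $\nu^-_\varepsilon$ is symmetric. ∎

We drop the subscript $\varepsilon$, and define $z$ by
$$\int D_H\,d\nu^+=z\int D_H\,d\nu^-.\tag{6}$$
By (2) and (5), $z\to1+\beta$.

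For each $l$, the break condition and (4) allow us to choose $\gamma_l$ such that
$$\Phi\bigl(2\Lambda(h_l-1)\bigr)<\gamma_l<\Psi(h_l).\tag{7}$$
Since $2\Lambda(h_{l+1}-1)\ge\Lambda(h_l)$, (4) also gives $\gamma_1<\dots<\gamma_K$. Set
$$\nu_l=\nu^+-z\nu^-+\varepsilon^{\gamma_l}\delta_{\theta_0},$$
where $\delta_{\theta_0}$ is the unit mass at $\theta_0$.

### A.2 Bluffing does not pay

Fix $l$, and write $h=h_l$. Let each player follow the $\Lambda^h$-rule while the public history is regular. Once the opponent has made it irregular, he copies the opponent's previous choice in every round. There is one exception: if player 2 experiments in round 1, player 1 repeats his own round-1 choice forever.

**Lemma 5.** *In the game with measure $\nu_l$, no deviation from this profile gains more than $O(\varepsilon^{\Psi(h)})$.*

**Proof.** Fix a pure deviation of player $i$. Its gain is a sum over the private histories at which it first departs from the rule, and these are disjoint events.

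Consider one of them, in round $t$. For each compatible sequence $\xi$ of $j$, let $g_\xi(\theta)$ be the expected change in $i$'s lead caused by the deviation, discounted to round $t$. The contribution of this history to the gain is $\beta^t$ times
$$\sum_\xi\int\theta^{s_i+s(\xi)}(1-\theta)^{f_i+f(\xi)}g_\xi(\theta)\,d\nu_l(\theta),\tag{8}$$
where $s(\xi)$ and $f(\xi)$ count the successes and failures in $\xi$. The functions $g_\xi$ are bounded and Lipschitz, with constants that depend only on $\beta$.

Until play settles, both exponents in (8) are at most $M$, and there are at most $2^M$ terms. The estimates below are therefore uniform over histories and deviations.

Set $s^*=s_i+a_j$ and $f^*=f_i+b_j$. Since the round-1 choice of player 1 certifies his first outcome, $(s^*,f^*)=(0,0)$ only for player 2 in round 1. If play has not settled, then $f^*\le2\Lambda(h-1)$. In that case $\Phi(f^*)<\gamma_l$ by (7), and the rule is given by $\Lambda$, by (3).

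Below, primes on $a_i$ and $b_i$ denote values after round $u$.

**Case 1:** *Play has not settled, and the rule prescribes $R$.*

By (4), $\Phi(f^*)<\Psi(s^*)$. By (5), the dominant terms in (8) come from $\nu^+$ and from the sequences with $f(\xi)=b_j$. Their weights are asymptotic to $\varepsilon^{\Phi(f^*)}$, and all other terms are of smaller order. So (8) is negative for small $\varepsilon$, provided that $g_\xi(1)\le-(1-\beta)$ for these sequences.

Take such a $\xi$, and let $\theta=1$. Then $f_j=b_j$ stays constant as long as the history is regular. We claim that, however $i$ plays,
$$r^j_{u+1}\ge r^i_u\qquad\text{for all }u\ge t.$$
This is clear if the history is irregular after round $u$, since $j$ then copies. Otherwise, suppose that $i$ experiments in round $u$. The least successful sequence of $i$ that remains compatible satisfied (1) in that round. At that point it had at most $a_i'$ successes and at least $b_i'$ failures. Hence $b_i'+f_j<\Lambda^h(a_i'+s_j)$, and $j$ experiments in round $u+1$.

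It follows that $i$'s lead from round $t$ on is at most
$$-r^j_t+(1-\beta)\sum_{u\ge t}\beta^{u-t}r^i_u.$$
If $i$ follows the rule, he experiments forever, since the left side of (1) is constant. His lead is then $1-r^j_t$. If he deviates, $r^i_t=0$, and his lead is at most $\beta-r^j_t$. Thus $g_\xi(1)\le-(1-\beta)$.

**Case 2:** *The rule prescribes $S$, and $(s^*,f^*)\ne(0,0)$.*

Now $\Psi(s^*)<\Phi(f^*)<\gamma_l$. The dominant terms come from $-z\nu^-$ and from the sequences with $s(\xi)=a_j$. It suffices to show that $g_\xi(0)\ge1-\beta$ for these sequences.

Let $\theta=0$, so that $s_j=a_j$ stays constant. Suppose that $i$ chooses $S$ in round $u$, and that the history remains regular. The most successful sequence of $i$ that remains compatible violated (1). It has $b'_i$ failures and at least $a'_i$ successes. Hence $b'_i+f_j\ge\Lambda^h(a'_i+s_j)$, and $j$ chooses $S$ in round $u+1$. Since $j$ copies at irregular histories, $r^j_{u+1}\le r^i_u$ for all $u\ge t$.

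The lead of $i$ is therefore at least $-r^j_t+(1-\beta)\sum_{u\ge t}\beta^{u-t}r^i_u$. If he follows the rule, he never experiments, and his lead is $-r^j_t$. If he deviates, it is at least $-r^j_t+1-\beta$.

**Case 3:** *Player 2 deviates in round 1.*

If $\theta=1$, player 1 experiments forever. The lead of player 2 then changes from $-1$ to at most 0. If $\theta=0$, player 1 never experiments again, and the lead of player 2 changes from 0 to at least 1. So (8) is at most $1-z+o(1)$, which is negative for small $\varepsilon$.

**Case 4:** *Play has settled.*

Choosing $S$ makes the history irregular. Since $j$ then copies, the deviation changes $i$'s lead from 0 to a number in $[-1,0]$, on every play. Only the part $-z\nu^-$ of $\nu_l$ can therefore produce a gain.

Play settles only if there are at least $h$ successes among the first $M$ outcomes of the two players. This has probability at most $C\theta^h$, for some constant $C$. By (5), the total gain over all histories in this case is $O(\varepsilon^{\Psi(h)})$. ∎

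### A.3 Conclusion

By Lemma 5,
$$V(\nu_l)=\int D_{h_l}\,d\nu_l+O(\varepsilon^{\Psi(h_l)}).$$

Let $l<K$. By (3), the plays under $\Lambda^{h_l}$ and $\Lambda$ differ only if, under $\Lambda$, someone chooses $S$ when $A\ge h_l$. By (1), this requires at least $h_l$ successes and at least $\Lambda(h_l)$ failures among the first $M$ outcomes of the two players. Hence, for some constant $C$,
$$|D_{h_l}(\theta)-D_H(\theta)|\le C\min\{\theta^{h_l},(1-\theta)^{\Lambda(h_l)}\}.$$
Since $\Phi(\Lambda(h_l))>\Psi(h_l)$, the integral of this bound against $\nu^++z\nu^-$ is $O(\varepsilon^{\Psi(h_l)})$. Using (6) and (7), we obtain, for every $l\le K$,
$$V(\nu_l)=\varepsilon^{\gamma_l}\bigl(D_{h_l}(\theta_0)+o(1)\bigr).$$

Fix $\varepsilon$ so small that each $V(\nu_l)$ has the sign of $D_{h_l}(\theta_0)$, and that $\theta_0$ lies strictly between the supports of $\nu^-$ and $\nu^+$. For $\eta>0$, let $\mu$ be the probability measure proportional to
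$$\delta_{\theta_0}+\frac{\eta}{|\theta-\theta_0|}\,(\nu^++z\nu^-),$$
and set $p_l=\theta_0-\eta\varepsilon^{\gamma_l}$. Then $p_1<\dots<p_K$.

The measure $(\theta-p_l)\mu$ is a positive multiple of
$$\varepsilon^{\gamma_l}\delta_{\theta_0}+\frac{\theta-p_l}{|\theta-\theta_0|}\,(\nu^++z\nu^-),$$
which converges in total variation to $\nu_l$ as $\eta\to0$. For small $\eta$, each $v(p_l)$ thus has the sign of $V(\nu_l)$. ∎

## B Proof of Proposition 3

Throughout, $\theta=1/4$, leads are undiscounted, and each player's outcomes are drawn in advance. We write $y=y'\pm e$ for $|y-y'|\le e$.

### B.1 The tolerance function

Let $\delta=10^{-6}$, and let $N$ be a large multiple of $4\cdot10^6$. Set $T_0=0$ and $H_0=1$. For $k\ge1$, set
$$T_k=100^{k-1}N,\qquad H_k=\frac{T_k}2-\frac{T_{k-1}}4.$$

Given $\kappa_1=0$ and $\kappa_2,\dots,\kappa_L\in\{0,1\}$, define a tolerance function of height $H_L$ by
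$$\Lambda(s)=c_k+\kappa_ks\qquad\text{for }H_{k-1}\le s<H_k,$$
where
$$c_k=\begin{cases}\frac34(T_k+T_{k-1})&\text{if }\kappa_k=0\ \text{ (a wall)},\\[3pt] \frac14(T_k+6T_{k-1}-3T_{k-2})&\text{if }\kappa_k=1\ \text{ (a ramp)}.\end{cases}$$

On the $k$-th interval, $T_k/4\le\Lambda\le T_k$. So $\Lambda$ is nondecreasing, $\Lambda(H_k)\ge25T_k$, and each $H_k$ with $k\ge1$ is a break. One also checks directly that
$$\Lambda(s)\ge1.51\,s\qquad\text{for }s\ge H_1.\tag{9}$$

Let $G$ be the event that, for each player and each $u\ge1$, the number of failures among his first $u$ outcomes is $\frac34u\pm\frac\delta4\max(u,N)$. By Hoeffding's inequality, $\mathbf P(G)\ge1-e^{-cN}$ for some $c>0$ and all large $N$.

### B.2 The first pause

If the first outcome of player 1 is a failure, play stops in round 1, with a lead of 1. Suppose that it is a success. Round 2 is then calm, with $A=1$, $\bar x_1=1$, $\bar x_2=0$ and a lead of 2.

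Write $Q=3N/4$, so that $\Lambda=Q$ on the first interval and $H_1=2(N-Q)$. Consider the rounds $t\ge2$ up to the first new choice of $S$. By Lemma 3, for $t\le N+1$,
$$\bar x_1=\min(t-1,Q),\qquad\bar x_2=\min(t-2,Q),\qquad A=2t-2-\bar x_1-\bar x_2.$$
Thus $A\le H_1-2$ for $t\le N$, and $A=H_1$ for $t=N+1$. In a round $t\le N$, a player chooses $S$ exactly when he has $Q$ failures.

Suppose that one player alone chooses $S$, in a round $\tau_1\le N$. In the next round $A<H_1$, so he chooses $S$ again. His opponent now counts all outcomes, including at least $Q$ failures. He therefore experiments if and only if $s_1+s_2\ge H_1$, and doing so makes $A\ge H_1$.

Let $E_i$ be the event that the first outcome of player 1 is a success, that $i$ alone chooses $S$ in such a round $\tau_1$, and that $j$ experiments in round $\tau_1+1$.

**Lemma 6.** *There is $c'>0$ such that $\mathbf P(E_1)-\mathbf P(E_2)\ge c'/\sqrt N$ for all large $N$.*

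**Proof.** Let $Y_u$ be the number of failures in $u$ independent trials, and let $U$ be the trial at which the $Q$-th failure occurs. Set $y_u=Q+1-2(N-u)$.

Suppose that the $Q$-th failure of player 1 is his $u$-th outcome after the initial success, with $u\le N-1$. He is then due to pause in round $u+1$. In round $u+2$, we have $s_1=u+1-Q$ and $n_2=u$. So $s_1+s_2\ge H_1$ if and only if the first $u$ outcomes of player 2 contain at most $y_u$ failures. Since $y_u<Q$, this condition also ensures that player 2 has not paused.

Similarly, suppose that the $Q$-th failure of player 2 is his $u$-th outcome, with $u\le N-2$. He is due to pause in round $u+2$. Then $E_2$ occurs if and only if the $u+2$ outcomes of player 1 after the initial success contain at most $y_u+2<Q$ failures. Hence
$$4\,\mathbf P(E_1)=\sum_{u\le N-1}\mathbf P(U=u)\,\mathbf P(Y_u\le y_u),$$
$$4\,\mathbf P(E_2)=\sum_{u\le N-2}\mathbf P(U=u)\,\mathbf P(Y_{u+2}\le y_u+2).$$

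Let $\pi_u=\max_y\mathbf P(Y_u=y)$, which is nonincreasing in $u$. For every $y$,
$$\mathbf P(Y_{u+2}\le y+2)-\mathbf P(Y_u\le y)=\tfrac7{16}\mathbf P(Y_u=y+1)+\tfrac1{16}\mathbf P(Y_u=y+2)\le\tfrac12\pi_u.$$
Since $U\ge Q$, we get
$$4\bigl(\mathbf P(E_1)-\mathbf P(E_2)\bigr)\ge\mathbf P(U=N-1)\,\mathbf P(Y_{N-1}<Q)-\tfrac12\pi_Q\,\mathbf P(U\le N-2).$$

By the de Moivre–Laplace theorem:

- $\pi_N$ is of order $N^{-1/2}$, and $\pi_Q\sim\frac2{\sqrt3}\pi_N$;
- $\mathbf P(U=N-1)=\frac34\mathbf P(Y_{N-2}=Q-1)\sim\frac34\pi_N$;
- the two remaining probabilities tend to $\frac12$.

The right side is thus asymptotic to $\bigl(\frac38-\frac1{2\sqrt3}\bigr)\pi_N$, and $\frac38>\frac1{2\sqrt3}$. ∎

**Lemma 7.** *On $G\setminus(E_1\cup E_2)$, the lead is 1, 2 or 3, under each truncation $\Lambda^{H_k}$.*

**Proof.** We may assume an initial success. If someone chooses $S$ in a round between 2 and $N$, play stops in that round or the next, and the claim holds.

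Otherwise, we show that no one chooses $S$ after round 1. Suppose that $i$ is the first to do so. At that point $A\ge H_1$ and $b_1=b_2=0$. By Lemma 3, $f_i=\bar x_i=\Lambda(A)\ge\bar x_j$. Since $|n_1-n_2|=2$,
$$A=n_1+n_2-\bar x_1-\bar x_2\ge2s_i-2.$$
As $n_i\ge N$, the event $G$ gives $f_i\le3.001\,s_i$. Hence $\Lambda(A)\le1.5005\,(A+2)$, which contradicts (9) for large $N$. ∎

### B.3 The later pauses

**Lemma 8.** *On $G\cap(E_1\cup E_2)$, play under $\Lambda$ goes through $L$ pauses, taken by the two players in turn. The $k$-th pause starts in a round $\tau_k=T_k\pm40\delta T_k$, and lasts $2-\kappa_k$ rounds. The level $A$ first reaches or exceeds $H_k$ at the start of round $\tau_k+2$. Outside these pauses, both players experiment from round 2 on.*

**Proof.** We argue by induction on $k$. For $k=1$, only the estimate of $\tau_1$ remains to be checked. It holds on $G$, because the pausing player has $3N/4$ failures in $\tau_1$ or $\tau_1-2$ experiments.

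Let $k\ge2$. Let $j$ be the player who took pause $k-1$, and set $e=\delta T_k=10^{-4}T_{k-1}$. Note that $4k\le e$.

Round $\tau_{k-1}+2$ is calm, since $n_1+n_2\le3T_{k-1}<\Lambda(A)$. Call a round $t$ *admissible* if $\tau_{k-1}+2\le t\le T_k+40e$ and no one chose $S$ in rounds $\tau_{k-1}+2,\dots,t-1$. Admissible rounds are calm, by Lemma 3.

**Step 1: Estimates.** In an admissible round $t$, each player has made between $t-2k$ and $t$ experiments. On $G$, he therefore has $\frac34t\pm e$ failures. The numbers $b_j$ and $b_i$ are the failure counts revealed at pauses $k-1$ and $k-2$, with $b_i=0$ if $k=2$. By the induction hypothesis,
$$b_j=\tfrac34T_{k-1}\pm e,\qquad b_i=\tfrac34T_{k-2}\pm e.$$
Set $\Sigma=\bar x_1+\bar x_2+A=n_1+n_2+b_1+b_2$. Then
$$\begin{aligned}x_i&=\tfrac34(t+T_{k-1})\pm2e,\\ x_j&=\tfrac34(t+T_{k-2})\pm2e,\\ \Sigma&=2t+\tfrac34(T_{k-1}+T_{k-2})\pm3e.\end{aligned}\tag{10}$$
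In particular, $x_j<x_i\le\Lambda(A)$. So $j$ experiments in every admissible round.

**Step 2:** *In every admissible round $t$, $A\le H_k-2$. If $t\ge0.8\,T_k$, then $\bar x_1=\bar x_2$.*

Suppose first that $\bar x_1=\bar x_2$. By (10),
$$A\le\Sigma-2x_i\le\tfrac t2-\tfrac34(T_{k-1}-T_{k-2})+7e\le H_k-2.$$

Suppose next that $\bar x_q<\bar x_{q'}$, where $\{q,q'\}=\{1,2\}$. By Lemma 3, the difference $\bar x_{q'}-\bar x_q$ can only move toward zero, in unit steps, and it stays at zero once there. So $q$ has not been tested in any earlier admissible round. Hence
$$a_q+b_q\le\tau_{k-1}+2\le2T_{k-1}.$$
The inequality $\bar x_q<\bar x_{q'}$ then gives $a_{q'}<a_q+b_q+2k\le3T_{k-1}$. Therefore $A\le5T_{k-1}\le H_k-2$. In addition,
$$t-3T_{k-1}\le n_q-a_q\le\bar x_q\le\Lambda(A)\le0.76\,T_k,$$
so that $t<0.8\,T_k$.

**Step 3: The date of the pause.** By Step 2, $\Lambda(A)=c_k+\kappa_kA$ in admissible rounds. Define
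$$Z=\bigl(x_i-\Lambda(A)\bigr)+\kappa_k\,(2x_i-\bar x_1-\bar x_2)=(1+2\kappa_k)x_i-\kappa_k\Sigma-c_k.$$
By (10) and the choice of $c_k$,
$$Z=\alpha\,(t-T_k)\pm9e,$$
where $\alpha=\frac34$ on a wall, and $\alpha=\frac14$ on a ramp.

If round $T_k+40e$ were admissible, it would have $Z>0$. By Step 2, it would also have $x_i\le\bar x_1=\bar x_2\le\Lambda(A)$, and so $Z\le0$. Hence $i$ chooses $S$ in some admissible round $\tau_k<T_k+40e$.

In that round, $x_i=\bar x_i=\Lambda(A)\ge\bar x_j$. So $Z\ge0$, and $\tau_k\ge T_k-36e$. By Step 2, both players are tested in round $\tau_k$.

**Step 4: The length of the pause.** Let $A_0\le H_k-2$ be the value of $A$ in round $\tau_k$. Since $j$ passes his test, $A=A_0+1<H_k$ in the next round. In that round, player $i$ counts $A_0+1$ successes and $\Lambda(A_0)$ failures. He therefore experiments if and only if $\kappa_k=1$.

In the same round, $j$ counts the outcomes of both players, whose number lies between $1.9\,T_k$ and $3T_k$. Consider any compatible sequence of $j$. If $s_1+s_2<H_k$, there are more than $T_k$ failures in total, and the rule prescribes $S$. If $s_1+s_2\ge H_k$, the tolerance is at least $25T_k$, and the rule prescribes $R$.

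On $G$, we have $s_1+s_2\ge T_k/2-20e>H_k$. So $j$ experiments, and this makes $A\ge H_k$. In round $\tau_k+2$, one has $n_1+n_2<\Lambda(A)$, and both players experiment. ∎

### B.4 Conclusion

Set
$$d_k=\sum_{r=1}^k(-1)^r(2-\kappa_r).$$
By Lemma 8 and (3), the lead under $\Lambda^{H_k}$ is $2+d_k$ on $G\cap E_1$, and $2-d_k$ on $G\cap E_2$. On the rest of $G$, it is at most 3 in absolute value, by Lemma 7. Outside $G$, it is at most $3T_k$ in absolute value, by Lemma 2. Therefore,
$$\Delta_{H_k}(1/4)=\bigl(\mathbf P(E_1)-\mathbf P(E_2)\bigr)\,d_k+O\bigl(1+T_Le^{-cN}\bigr),\tag{11}$$
with an absolute implied constant.

A pair $(\kappa_{2r-1},\kappa_{2r})=(0,1)$ lowers $d$ by one, and a pair $(1,0)$ raises it by one. Let $J=\lceil N^{2/3}\rceil$. Start with a block of $J$ pairs $(0,1)$. Continue with $K-1$ blocks of $2J$ pairs each, alternately of type $(1,0)$ and $(0,1)$.

The $l$-th block ends at $k_l=2J(2l-1)$, where $d_{k_l}=(-1)^lJ$. Here $L=k_K$ is of order $N^{2/3}$, so $T_Le^{-cN}\to0$. By (11) and Lemma 6,
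$$(-1)^l\Delta_{H_{k_l}}(1/4)\ge c'N^{1/6}-O(1).$$
For large $N$, the breaks $h_l=H_{k_l}$ have the required property. ∎

## C Proof of Theorem 2

Set
$$B=p\,\mu(\{0\})>0,\qquad W_n=\int_{(p,1]}(\theta-p)(1-\theta)^n\,d\mu.$$
Then $0<W_n\le(1-p)^n$. Let $n_0$ be the least $n$ such that $W_n<B/2$. It does not depend on $\beta$.

Suppose that a pure strategy $\sigma$ is optimal. By symmetry, $(\sigma,\sigma)$ is an equilibrium. Let $t^*\le\infty$ be the first round in which, on the equilibrium path, a player's choice depends on his outcomes.

In a round $t\le t^*$, both players have made the same number $n$ of experiments. Call a player's sequence of outcomes his *type*. All pairs of types have positive probability. We weight the continuation payoff of each type by its probability, and discount it to round $t$.

By symmetry, the equilibrium payoffs of the types of player 1 sum to zero. A type with a success knows that $\theta>p$, and secures at least zero by experimenting forever. Hence:

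$(*)$ *In a round $t\le t^*$, no continuation strategy gives a positive payoff to the type with no success.*

**Step 1:** *There are at most $n_0$ experiments per player before $t^*$.*

Suppose that both players experiment in a round $t<t^*$, after $n$ experiments each. Let the unsuccessful type choose $S$ in rounds $t$ and $t+1$, and copy the opponent's previous choice thereafter. His lead is
$$-1-(1-\beta)\sum_{u>t}\beta^{u-t}r^2_u\in[-2,-1].$$
His payoff is thus at least $B-2W_n$. By $(*)$, $n<n_0$.

**Step 2:** *$t^*$ is finite.*

By Lemma 1, both players experiment in round 0. If $t^*=\infty$, Step 1 implies that they both choose $S$ from some round on. A successful type would then gain by experimenting forever.

**Step 3:** *In round $t^*$, the unsuccessful type chooses $S$, and some successful type chooses $R$.*

Consider the choice that the unsuccessful type does not make in round $t^*$. Some successful type makes it. Once player 1 has made this choice, it is public that $\theta>p$.

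From then on, each player secures zero by experimenting forever. He obtains strictly more if the opponent ever answers with $S$ with positive probability. Since the game is zero-sum, each player must answer perpetual experimentation by experimenting forever. This holds for all outcomes, because every finite sequence of outcomes has positive probability.

If the revealing choice were $S$, the type who makes it would thus have a negative payoff. He would lose in round $t^*$ against the unsuccessful opponent, and would never gain. So the revealing choice is $R$.

**Step 4: The bluff.** Let the unsuccessful type of player 1 experiment $k$ times, starting in round $t^*$. He then chooses $R$ forever if one of these experiments succeeds, and $S$ forever otherwise. By Step 3, player 2 experiments in each round that follows an unbroken run of these experiments.

If $\theta=0$, the lead of player 1 is at most $1-\beta^k\le k(1-\beta)$. If $\theta>p$, he gains in round $t^*$ whenever player 2 is unsuccessful, which contributes at least $W_{2n_0}$. He loses later only if all $k$ experiments fail. Since $B\le1$, his payoff is at least
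$$W_{2n_0}-k(1-\beta)-\frac{(1-p)^k}{1-\beta}.$$

With $k=\lceil(1-\beta)^{-1/2}\rceil$, this bound tends to $W_{2n_0}>0$ as $\beta\to1$. For $\beta$ close to 1, it contradicts $(*)$. ∎
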